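\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\bQ}{\mathrm Q}
\newcommand{\cC}{\mathcal C_\infty}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ball}{\mathsf B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Range of a walk localized among Bernoulli obstacles]{The range of a random walk localized among quenched Bernoulli obstacles}
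\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a simple random walk on $\Z^d$, $d\ge2$, conditioned to survive up to time $n$ among quenched hard Bernoulli obstacles, in the whole supercritical phase. The walk is known to settle in a ball of radius of order $(\log n)^{1/d}$ and to remain within a polylogarithmic distance of it. Ding and Xu, and Ding, Fukushima, Sun and Xu, predicted that it makes excursions of order $\log n$ away from this ball. We prove this prediction in a sharp form. The range of the localized walk, divided by $\log n$, converges to the ball of radius $1/2$ of the quenched Lyapunov norm, and the walk visits every site of the infinite cluster in the interior of this shape. We also find the exponent of the number of visits to each such site. Finally, we show that the longest excursion lasts $\log n\,(\log\log n)^{2/d}$ steps, up to an explicit constant. The proofs combine a renewal representation of the survival probability with a contiguity property of the obstacles that surround the ball.
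\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A random walk that must avoid randomly placed obstacles for a long time travels to an unusually large clearing and stays there. Sznitman~\cite{Sz98} developed this picture for Brownian motion among Poisson obstacles, and Antal~\cite{An95} adapted his method to the lattice. For hard Bernoulli obstacles in dimension $d\ge2$ the picture is now precise at any \emph{fixed} time. Ding and Xu~\cite{DX19,DX20} proved that a single clearing is selected, and that the walk is found in a ball of volume of order $\log n$. Ding, Fukushima, Sun and Xu~\cite{DFSX21} showed that this ball contains no obstacle and identified the law of the walk inside it.

Less is known about the \emph{whole path}. The best available result~\cite[Theorem~1.2]{DX20} confines it to a ball of radius $(\log n)^\kappa$, for some large $\kappa$. Ding and Xu expect occasional excursions of order $\log n$, and they list a finer description of the path among their open problems~\cite[Section~1.4]{DX20}. The same prediction is made in~\cite[Remark~1.4]{DFSX21}.

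In this paper we solve this problem. The excursions have two different scales:
\begin{itemize}
\item In space, they reach distance of order $\log n$. Together they fill the part of the infinite cluster that lies in a deterministic convex body, see Theorems~\ref{thm:shape} and~\ref{thm:visits}.
\item In time, the longest one lasts more than any multiple of $\log n$, because it lingers in a secondary clearing, see Theorem~\ref{thm:time}.
\end{itemize}

Our method comes from the work of Poisat and Simenhaus~\cite{PS22} on a one-dimensional walk among renewal obstacles, which itself builds on Caravenna and P\'etr\'elis~\cite{CP09}. There the path is cut at its visits to the endpoints of the optimal gap. After a tilt by the free energy, the pieces form a Markov renewal process, under which outward excursions can be counted. We use the same device at the centre of the ball. The main additional difficulty is that the ball is selected by the obstacles, so that its surroundings need not look like a typical environment. We prove that they do, in the sense of contiguity (Proposition~\ref{pr:contig}).

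\section{Model and results}

We write $|\cdot|$ for the Euclidean norm and for cardinality, and $B(x,r)=\{y\in\Z^d\colon|y-x|\le r\}$. The outer vertex boundary of $U\subset\Z^d$ is $\partial U$. The letters $c,C$ stand for positive constants that depend on $d$ and $p$ and may change from line to line.

\subsection{Definition of the model}
\emph{Obstacles.} Fix $d\ge2$ and $p\in(p_c,1)$, where $p_c$ is the threshold for site percolation on $\Z^d$. Under $\bbP$, the sites are independently \emph{open} with probability $p$ and \emph{obstacles} otherwise. Let $\cO$ be the set of obstacles and $\cC$ the infinite open cluster. We put $\theta=\bbP(0\in\cC)$ and $\hP=\bbP(\,\cdot\mid0\in\cC)$.

\smallskip
\emph{Killed walk.} Under $\bP_x$, $(S_k)_{k\ge0}$ is a simple random walk started at $x$, with transition operator $P$. We set $S_I=\{S_k\colon k\in I\}$. The hitting time of a set or a site is $H_A=\inf\{k\ge0\colon S_k\in A\}$, and $H_x^+$ is the first positive time spent at $x$. The walk dies at time $\sigma=H_\cO$, and it leaves a set $U$ at time $\sigma_U=H_{U^c}$. We study
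\[
\bQ_n=\bP_0(\,\cdot\mid\sigma>n).
\]
A sequence of events holds \emph{with high probability} if its $\bQ_n$-probability tends to one in $\hP$-probability.

\smallskip
\emph{Eigenvalues.} For a finite set $U$, let $\lambda(U)$ be the largest eigenvalue of the restriction $P_U$ of $P$ to $U$. If $y_0$ is a maximum point of a non-negative eigenfunction for $\lambda(U)$, then
\begin{equation}\label{eq:basic}
\lambda(U)^k\le\bP_{y_0}(\sigma_U>k),\qquad \sup_y\bP_y(\sigma_U>k)\le|U|^{1/2}\lambda(U)^k .
\end{equation}
Let $\omega_d$ be the volume of the unit ball of $\R^d$, and $\mu$ the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in that ball. We set
\[
\rho=\rho_n=\Big\lfloor\Big(\frac{d\log n}{\omega_d\log(1/p)}\Big)^{1/d}\Big\rfloor,\qquad
c_*=\mu\Big(\frac{\omega_d\log(1/p)}{d}\Big)^{2/d}.
\]

\emph{Lyapunov norm.} Let $a(x,y)=-\log\bP_x(H_y<\sigma)$. Let $x^*$ be the site of $\cC$ closest to $x$, with ties broken in a translation covariant way. There is a deterministic norm $\alpha$ on $\R^d$, the \emph{quenched Lyapunov norm}, such that
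\begin{equation}\label{eq:alpha}
\frac{a(0^*,x^*)-\alpha(x)}{|x|}\longrightarrow0\quad\text{in $\bbP$-probability, as }|x|\to\infty.
\end{equation}
See~\cite{Mo12}, which extends~\cite{Sz98,Ze98}. We recall the argument in Appendix~\ref{app:typ}.

\subsection{Reminder on localization in a ball}
We use the following published results.

\begin{theorem}[\cite{DX20,DFSX21}]\label{thm:known}
There exist constants $C_1\ge1$, $\kappa\ge2$, $\nu\in(0,1)$, and sites $x_n$ depending only on the obstacles, with the following properties.
\begin{enumerate}
\item With $\hP$-probability tending to one, $|x_n|\le C_1n(\log n)^{-2/d}$ and the ball $\ball=B(x_n,\rho_n-\rho_n^{1-\nu})$ is open.
\item Let $s_n=\lceil C_1(|x_n|+(\log n)^\kappa)\rceil$. With high probability, $S_{[s_n,n]}\subset B(x_n,(\log n)^\kappa)$ and $S_n\in\ball$.
\end{enumerate}
\end{theorem}

The absence of obstacles in $\ball$ and the fact that $S_n\in\ball$ come from the ball clearing theorem and the limit law of~\cite{DFSX21}. Theorem~1.2 of~\cite{DX20} confines the walk, from time $C|v_*|$ on, to a ball of polylogarithmic radius around a site $v_*$. That ball must meet $\ball$, which gives the confinement as stated.

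\subsection{Results}
Put $t_n=\lceil2C_1^2n(\log n)^{-2/d}\rceil$. Throughout the paper, $\gamma\in(0,1]$ is fixed and $I_n$ is a deterministic interval of integers with
\[
I_n\subset[t_n,n],\qquad|I_n|=n^{\gamma+o(1)}.
\]
The main case is $I_n=[t_n,n]$ and $\gamma=1$. For $r\in\R$, let
\[
K_n(r)=\{y\in\Z^d\colon\alpha(y-x_n)\le r\log n\}.
\]

\begin{theorem}[Shape of the range]\label{thm:shape}
For every $\delta>0$, with high probability,
\begin{equation}\label{eq:shape}
\cC\cap K_n\big(\tfrac\gamma2-\delta\big)\ \subset\ S_{I_n}\ \subset\ K_n\big(\tfrac\gamma2+\delta\big).
\end{equation}
Moreover, with high probability, $(S_{I_n}-x_n)/\log n$ is within Hausdorff distance $\delta$ of $\{\alpha\le\gamma/2\}$, and
\[
\Big|\frac{\max_{k\in I_n}|S_k-x_n|}{\log n}-\frac{\gamma}{2\min_{|v|=1}\alpha(v)}\Big|\le\delta,\qquad
\Big|\frac{|S_{I_n}|}{(\log n)^d}-\theta\vol\{\alpha\le\tfrac\gamma2\}\Big|\le\delta .
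\]
\end{theorem}

An \emph{excursion} is the part of the path between two successive visits to $x_n$. Let $N_n(y)$ be the number of visits to $y$ during $I_n$. Let $N_n'(y)$ be the number of excursions that take place within $I_n$ and visit $y$.

\begin{theorem}[Number of visits]\label{thm:visits}
For every $\delta>0$, with high probability, all $y\in\cC\cap K_n(\frac\gamma2-\delta)$ satisfy
\[
n^{\gamma-\delta}e^{-2\alpha(y-x_n)}\le N_n'(y)\le N_n(y)\le n^{\gamma+\delta}e^{-2\alpha(y-x_n)}.
\]
\end{theorem}

\begin{theorem}[Longest time away from the ball]\label{thm:time}
Let $\mathcal T_n$ be the largest number of consecutive times in $I_n$ that the walk spends outside $B(x_n,2\rho_n)$. For every $\delta>0$, with high probability,
\[
\Big|\frac{\mathcal T_n}{\log n\,(\log\log n)^{2/d}}-\frac{\gamma}{c_*}\Big|\le\delta .
\]
\end{theorem}

\subsection{Comments}
\begin{enumerate}
\item \textbf{(The constants)} An excursion that visits $y$ must go there and come back, and each trip costs about $e^{-\alpha(y-x_n)}$. There are $n^{\gamma+o(1)}$ excursions, whence the radius $\gamma/2$. The constant $c_*$ is the one in the asymptotics $-\log\bP_0(\sigma>n)\sim c_*n(\log n)^{-2/d}$ (see~\cite{An95,DX20}). It appears in Theorem~\ref{thm:time} because the longest excursion solves the original survival problem again, in a region of radius of order $\log n$.
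\item \textbf{(Annealed law)} When the obstacles are averaged out, the range of the surviving walk is asymptotically a Euclidean ball and coincides with the clearing~\cite{Bo94,DFSX20}. In the quenched case the clearing has volume of order $\log n$, whereas the range of the localized walk has volume of order $(\log n)^d$.
\item \textbf{(Borrowed ideas)} Three steps follow~\cite{PS22}: the tilt that turns excursion weights into a probability, the control of outward excursions by the poorer spectral quality of the exterior, and the transfer to the conditioned walk by a bound on a density. The hitting time representation of the ground state is classical in the parabolic Anderson model~\cite{GKM07}. Raising an eigenvalue by removing an obstacle, as in Appendix~\ref{app:contig}, is an idea of~\cite{DX19,DFSX21}. That the position of the clearing competes with its quality is central in~\cite{Sz98,DX20}.
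\item \textbf{(Other potentials)} For doubly-exponential potentials, Biskup, K\"onig and dos~Santos~\cite{BKS18} bound the size of the excursions from above and ask whether their scale is the correct one. We do not treat that model, nor soft obstacles. We also give no rate of convergence in~\eqref{eq:shape}.
\end{enumerate}

\subsection{Organisation of the paper}
Section~\ref{sec:good} lists the properties of the obstacles that we need. In Section~\ref{sec:ground} we deduce from them the decay of the ground state. Section~\ref{sec:renewal} introduces the renewal process, and the theorems are proved in Section~\ref{sec:proofs}. The appendices show that the required properties hold with probability tending to one.

\section{Good environments}\label{sec:good}

From now on we write $o=x_n$, $K(r)=K_n(r)$ and $b=\nu/(4d)$. Let $D$ be the component of $o$ in $B(o,(\log n)^\kappa)\setminus\cO$, so that $|D|\le C(\log n)^{d\kappa}$. By Theorem~\ref{thm:known}, with high probability $S_{[s_n,n]}\subset D$. In particular $D\subset\cC$. We also set
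\[
\bar\alpha(y)=\min\{\alpha(y-o),\log n\}.
\]

\begin{proposition}\label{pr:good}
Let $\delta\in(0,1/2)$ and let $\mathcal A\subset\{\alpha\le1\}$ be a convex body. The following hold with $\hP$-probability tending to one.
\begin{itemize}
\item[(G0)] Item (1) of Theorem~\ref{thm:known} holds, $\ball\subset D\subset\cC$, and $\bQ_n(S_{[s_n,n]}\subset D)\ge1-\delta$.
\item[(G1)] $\lambda(D\setminus\ball)\le1-c\rho^{2b-2}$.
\item[(G2)] Every $y\in D$ satisfies $\bP_y(H_\ball<\sigma)\le n^\delta e^{-\bar\alpha(y)}$. Every $y\in\cC\cap K(1)$ belongs to $D$ and satisfies $\bP_y(H_o<\sigma_D)\ge n^{-\delta}e^{-\alpha(y-o)}$.
\item[(G3)] $\big|\,(\log n)^{-d}\,|\cC\cap(o+(\log n)\mathcal A)|-\theta\vol\mathcal A\,\big|\le\delta$.
\item[(G4)] $\lambda\big((D\cap K(1))\setminus B(o,2\rho)\big)\le1-(1-\delta)c_*(\log\log n)^{-2/d}$.
\item[(G5)] Some set $V\subset(\cC\cap K(\delta))\setminus B(o,2\rho)$ has $\lambda(V)\ge1-(1+\delta)c_*(\log\log n)^{-2/d}$.
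\end{itemize}
\end{proposition}

The proof is given in Appendix~\ref{app:end}. Since $\delta$ is arbitrary, we may let it tend to zero slowly in (G0) and (G2). Sections~\ref{sec:ground}--\ref{sec:proofs} take place in such an environment, with $n$ large. There, all terms $o(1)$ are uniform in the environment and in the sites involved.

\section{The ground state around the ball}\label{sec:ground}

Let $\lambda=\lambda(D)$ and $\lambda'=\lambda(D\setminus\{o\})$. The set $\ball\setminus\{o\}$ contains a cube of side $c\rho$, so
\begin{equation}\label{eq:lowlam}
\lambda\ge\lambda'\ge1-C\rho^{-2}.
\end{equation}
Functions on a subset of $\Z^d$ are extended by zero.

\begin{lemma}\label{lem:decay}
Let $U$ be either $D$ or $D\setminus\{o\}$. Let $f\ge0$ be an eigenfunction of $P_U$ for $\lambda(U)$, with $\max f=1$.
\begin{enumerate}
\item Under \textup{(G0)} and \textup{(G1)} alone, $f(y)\le e^{-c\rho^b}$ whenever $|y-o|\ge5\rho/4$.
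\item For all $y\in U$, $f(y)\le n^{o(1)}e^{-\bar\alpha(y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in U\setminus\ball$ and $H=H_\ball$. The process $\lambda(U)^{-k}f(S_k)\mathbf 1_{\{k<\sigma_U\}}$ is a martingale. By (G1) and~\eqref{eq:lowlam}, $\lambda(D\setminus\ball)<\lambda(U)$. Optional stopping and~\eqref{eq:basic} therefore give
\[
f(y)=\bE_y\big[\lambda(U)^{-H}f(S_H);\,H<\sigma_U\big].
\]
Put $q=\rho^b$. Then $\lambda(U)^{-q}\le1+C\rho^{b-2}$, and
\[
\bE_y\big[\lambda(U)^{-qH};\,H<\sigma_U\big]\le|D|^{1/2}\sum_{k\ge1}(1+C\rho^{b-2})^k(1-c\rho^{2b-2})^{k-1}\le(\log n)^C .
\]
By H\"older's inequality,
\begin{equation}\label{eq:holder}
f(y)\le(\log n)^C\,\bP_y(H<\sigma_U)^{1-\rho^{-b}}.
\end{equation}
Item (2) follows from~\eqref{eq:holder} and (G2), because $\bar\alpha\le\log n$. For $y\in\ball$ it is trivial, since then $\bar\alpha(y)=o(\log n)$.

For (1), take $j=\lceil\rho^{2-b}\rceil$. The site $y$ is at distance at least $\rho/4$ from $\ball$. Azuma's maximal inequality, \eqref{eq:basic} and (G1) give
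\[
\bP_y(H<\sigma_U)\le\bP_y(H\le j)+\bP_y(\sigma_{D\setminus\ball}>j)\le(2d+|D|^{1/2})\,e^{-c\rho^b}.
\]
We insert this in~\eqref{eq:holder}. Powers of $\log n$ are absorbed by decreasing $c$.
\end{proof}

Let $\psi$ be the positive eigenfunction of $P_D$ with $\psi(o)=1$. For $y\ne o$, let
\[
u(y)=\bP_o(H_y<H_o^+\wedge\sigma_D).
\]

\begin{proposition}\label{pr:ground}
The following estimates hold.
\begin{enumerate}
\item If $y\in\cC\cap K(1)$ and $y\neq o$, then $\min\{\psi(y),u(y)\}\ge n^{-o(1)}e^{-\alpha(y-o)}$.
\item If $y\in D$, then $\psi(y)\le n^{o(1)}e^{-\bar\alpha(y)}$.
\item $\lambda-\lambda'\ge n^{-o(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As $P\psi\le\psi$ on $D$, we have $\psi(y)\ge\bP_y(H_o<\sigma_D)$, and (G2) applies. Let $G$ be the Green function of the walk killed outside $D$. Decomposing at the last visit to $o$ before $H_y$, and using the symmetry of $G$, we get
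\[
u(y)\ge\frac{\bP_o(H_y<\sigma_D)}{G(o,o)}=\frac{G(o,y)}{G(o,o)G(y,y)}=\frac{\bP_y(H_o<\sigma_D)}{G(y,y)}.
\]
Moreover $G(y,y)\le\bE_y[\sigma_D]\le C(\log n)^{2\kappa}$. This proves (1).

(2) Let $U$ and $f$ be as in Lemma~\ref{lem:decay}, and let $f(y_0)=1$. By that lemma, $\alpha(y_0-o)=o(\log n)$. Suppose that $y_0\ne o$. Since $Pf\le f$ on $U$, we have $f(z)\ge\bP_z(H_{y_0}<\sigma_U)$ for all $z$. Hence
\begin{equation}\label{eq:centre}
Pf(o)\ge u(y_0)\ge n^{-o(1)}.
\end{equation}
For $U=D$ we get $f(o)\ge n^{-o(1)}$, which also holds if $y_0=o$. As $\psi=f/f(o)$, item (2) follows from Lemma~\ref{lem:decay}.

(3) Take now $U=D\setminus\{o\}$. The symmetry of $P$ gives
\[
\lambda\langle\psi,f\rangle=\langle\psi,Pf\rangle=\lambda'\langle\psi,f\rangle+Pf(o).
\]
By (2), $\langle\psi,f\rangle\le n^{o(1)}$. We conclude with~\eqref{eq:centre}.
\end{proof}

\section{A renewal process of excursions}\label{sec:renewal}

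\subsection{The tilted excursion law}
Consider the nearest-neighbour paths $\mathsf e=(\mathsf e_0,\dots,\mathsf e_k)$ in $D$, with $k\ge1$, that are at $o$ exactly at times $0$ and $k$. Give such an excursion the weight
\[
\cP(\mathsf e)=(2d\lambda)^{-k}.
\]
Since $\lambda'<\lambda$, optional stopping as in Lemma~\ref{lem:decay} yields
\begin{equation}\label{eq:psi}
\psi(y)=\bE_y\big[\lambda^{-H_o};\,H_o<\sigma_D\big],\qquad y\in D.
\end{equation}
The total weight is therefore $\lambda^{-1}P\psi(o)=1$, and $\cP$ is a probability. Equivalently, $\lambda^{-k}\bP_o(S_k=o,\sigma_D>k)$ is the mass function of the renewal process obtained by concatenating independent excursions of law $\cP$. The number $-\log\lambda$ plays the role of the free energy of~\cite{PS22}.

Cut an excursion at its first visit to $y\neq o$. Using $\lambda\le1$, \eqref{eq:psi} and Proposition~\ref{pr:ground}, we obtain
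\begin{equation}\label{eq:hit}
\cP(\mathsf e\text{ visits }y)\ge u(y)\psi(y)\ge n^{-o(1)}e^{-2\alpha(y-o)},\qquad y\in\cC\cap K(1).
\end{equation}
The final bound is trivial for $y=o$.

\subsection{From the renewal process to the conditioned walk}
Let $\widetilde\bQ=\bQ_n(\,\cdot\mid S_{[s_n,n]}\subset D)$. By (G0) it is at total variation distance $o(1)$ from $\bQ_n$.

\begin{lemma}\label{lem:many}
Let $0<\eta<\gamma/4$, and let $\cE$ be a set of excursions such that $\cP(\cE)|I_n|\ge n^{3\eta}$. With $\widetilde\bQ$-probability at least $1-\exp(-n^{\eta/2})$, the walk visits $o$ during $[s_n,t_n]$, and at least $n^{-2\eta}\cP(\cE)|I_n|$ excursions from $\cE$ take place within $I_n$.
\end{lemma}

\begin{proof}
Put $k=n-s_n$. Given the path up to time $s_n$, with $S_{s_n}=y$, the rest of the path has law $\bP_y(\,\cdot\mid\sigma_D>k)$. We bound probabilities under this law uniformly in $y\in D$. The walk can reach a maximum point of $\psi$ in fewer than $|D|$ steps, so~\eqref{eq:basic} gives
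\begin{equation}\label{eq:denom}
\bP_y(\sigma_D>k)\ge(2d)^{-|D|}\lambda^k .
\end{equation}

Let $M=\lceil n^\eta\rceil$. We apply~\eqref{eq:basic} three times. The $\bP_y$-probability of staying in $D$ up to time $k$, while avoiding $o$ at $M$ consecutive times, is at most
\[
n|D|^{3/2}\lambda^k(\lambda'/\lambda)^{M-1}\le\lambda^k\exp(-n^{\eta-o(1)}).
\]
Here we used Proposition~\ref{pr:ground}(3). Outside this event the walk visits $o$ during $[s_n,t_n]$. Also, if $J=\lfloor|I_n|/M\rfloor-2$, the $J$ excursions that follow the first visit to $o$ in $I_n$ all end within $I_n$.

Let $q=\cP(\cE)$. Consider the event that these $J$ excursions end within $I_n$, that fewer than $Jq/2$ of them belong to $\cE$, and that $\sigma_D>k$. We sum over the time at which the first of them starts and over the $J$ excursions. We bound the initial and the final parts of the path by~\eqref{eq:basic}. An excursion $\mathsf e$ of length $l$ has probability $\lambda^l\cP(\mathsf e)$. So the powers of $\lambda$ combine into $\lambda^k$, and the $\bP_y$-probability of the event is at most
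\[
n|D|\lambda^k\,\mathrm{Prob}\big(\mathrm{Bin}(J,q)<Jq/2\big)\le n|D|\lambda^ke^{-Jq/8}.
\]
We have $Jq\ge q|I_n|/(4n^\eta)\ge n^{2\eta}/4$. It remains to divide both bounds by~\eqref{eq:denom}, and to recall that $|D|$ is polylogarithmic.
\end{proof}

Let $\bQ^\circ$ be $\widetilde\bQ$ conditioned on a visit to $o$ during $[s_n,t_n]$. By Lemma~\ref{lem:many}, applied to the set of all excursions, $\bQ^\circ$ is also at distance $o(1)$ from $\bQ_n$.

\begin{lemma}\label{lem:few}
For $j\in I_n$, $y\in D$, $U\subset D$ and $0\le T\le n-j$,
\begin{align}
\bQ^\circ(S_j=y)&\le n^{o(1)}\psi(y)\big(\psi(y)+(\lambda'/\lambda)^{n-j}\big),\label{eq:one}\\
\bQ^\circ(S_{[j,j+T]}\subset U)&\le n^{o(1)}(\lambda(U)/\lambda)^T.\label{eq:stay}
\end{align}
\end{lemma}

\begin{proof}
Condition on the time $i\in[s_n,t_n]$ of the first visit to $o$ from time $s_n$ on. The rest of the path has law $\bP_o(\,\cdot\mid\sigma_D>n-i)$. By Proposition~\ref{pr:ground}(2),
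\[
\bP_o(\sigma_D>n-i)\ge\lambda^{n-i}/\max\psi\ge n^{-o(1)}\lambda^{n-i}.
\]
Three applications of~\eqref{eq:basic} now give~\eqref{eq:stay}.

For~\eqref{eq:one}, the identity $\sum_x\psi(x)P_D^l(x,y)=\lambda^l\psi(y)$ shows that $P_D^{j-i}(o,y)\le\lambda^{j-i}\psi(y)$. Next, decompose according to $H_o$ and use~\eqref{eq:basic} and~\eqref{eq:psi}:
\[
\bP_y(\sigma_D>n-j)\le|D|^{1/2}\big(\lambda^{n-j}\psi(y)+(\lambda')^{n-j}\big).
\]
The product of the last two bounds, divided by the first one, gives~\eqref{eq:one}.
\end{proof}

\section{Proof of Theorems~\ref{thm:shape}, \ref{thm:visits} and~\ref{thm:time}}\label{sec:proofs}

We may assume that $\delta<\gamma/5$.

\begin{proof}[Proof of Theorem~\ref{thm:visits}]
Let $y\in\cC\cap K(\frac\gamma2-\delta)$, and let $\cE$ be the set of excursions that visit $y$. By~\eqref{eq:hit},
\[
\cP(\cE)|I_n|\ge n^{\gamma-o(1)}e^{-2\alpha(y-o)}\ge n^{2\delta-o(1)}.
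\]
Lemma~\ref{lem:many} with $\eta=\delta/3$, and a union bound over $y\in D$, give the lower bound on $N_n'(y)$. Clearly $N_n'(y)\le N_n(y)$.

Now sum~\eqref{eq:one} over $j\in I_n$. By Proposition~\ref{pr:ground}, for every $y\in D$,
\begin{equation}\label{eq:mean}
\bE_{\bQ^\circ}[N_n(y)]\le n^{o(1)}\big(n^\gamma e^{-2\bar\alpha(y)}+e^{-\bar\alpha(y)}\big).
\end{equation}
For $y\in K(\gamma/2)$ the first term is the larger one. By Markov's inequality, the upper bound of the theorem fails at $y$ with probability at most $n^{-\delta+o(1)}$. We conclude with a union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
The first inclusion in~\eqref{eq:shape} follows from Theorem~\ref{thm:visits}. For $y\in D\setminus K(\frac\gamma2+\delta)$, the right-hand side of~\eqref{eq:mean} is at most $n^{-2\delta+o(1)}+n^{-\gamma/2+o(1)}$. Summing over these sites gives the second inclusion.

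The estimate on $|S_{I_n}|$ follows from~\eqref{eq:shape} and from (G3) for the bodies $\{\alpha\le\frac\gamma2\pm\delta\}$, since $\delta$ is arbitrary. Finally, choose finitely many small balls inside $\{\alpha\le\frac\gamma2-\delta\}$ such that each point of $\{\alpha\le\frac\gamma2\}$ is within $C\delta$ of all points of one of them. By (G3), each of these balls meets $(\cC-o)/\log n$. With~\eqref{eq:shape}, this proves the convergence in Hausdorff distance, and hence that of the maximal displacement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Put $L=c_*^{-1}\log n\,(\log\log n)^{2/d}$.

\emph{Upper bound.} By Theorem~\ref{thm:shape}, the walk stays in $D\cap K(1)$ during $I_n$ with high probability. Let $U$ be the set in (G4), and let $T=\lceil(\gamma+\delta)L/(1-\delta)\rceil$. Since $T\rho^{-2}=o(\log n)$, (G4) and~\eqref{eq:lowlam} give $(\lambda(U)/\lambda)^T\le n^{-\gamma-\delta+o(1)}$. Summing~\eqref{eq:stay} over $j\in I_n$ shows that $\mathcal T_n\le T$ with high probability.

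\emph{Lower bound.} Let $V$ be the set in (G5); it is contained in $D$ by (G2). Let $T=\lfloor(\gamma-5\delta)L/(1+\delta)\rfloor$. By~\eqref{eq:basic}, some $y\in V$ satisfies
\[
\bP_y(\sigma_V>T)\ge\lambda(V)^T\ge n^{-\gamma+5\delta-o(1)}.
\]
Let $\cE$ be the set of excursions that visit $y$ and stay in $V$ for the $T$ steps that follow the first such visit. As in~\eqref{eq:hit},
\[
\cP(\cE)\ge u(y)\,\bP_y(\sigma_V>T)\,\min_V\psi\ge n^{-\gamma+3\delta-o(1)}.
\]
By Lemma~\ref{lem:many} with $\eta=\delta/2$, such an excursion takes place within $I_n$ with high probability. Then $\mathcal T_n\ge T$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\appendix

\section{Typical environments}\label{app:typ}

Write $x\leftrightarrow y$ if an open path joins $x$ and $y$, and $\dist(x,y)$ for the length of a shortest such path. We use three standard estimates of supercritical percolation~\cite{AP96,CCN87,GM90}. There are $C_0\ge1$ and $c_0>0$ such that, for $r\ge1$, each of the probabilities
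\begin{equation}\label{eq:perco}
\begin{gathered}
\bbP\big(0\leftrightarrow x,\ \dist(0,x)>C_0|x|+r\big)\,e^{c_0|x|},\qquad \bbP(|0^*|>r),\\
\bbP(\text{the open cluster of $0$ is finite and has diameter at least }r)
\end{gathered}
\end{equation}
is at most $C_0e^{-c_0r}$ (the first one with the displayed weight). A walk that leaves $B(x,r)$ from $x$ visits at least $r$ sites. Hence $\bbE\,\bP_x(\sigma_{B(x,r)}<\sigma)\le p^r$, and
\begin{equation}\label{eq:annealed}
\bbP\big(\bP_x(\sigma_{B(x,r)}<\sigma)>p^{r/2}\big)\le p^{r/2}.
\end{equation}

The cost $a$ satisfies the triangle inequality, and $a\le\log(2d)\dist$. By~\eqref{eq:perco}, $\bbE\,a(x^*,y^*)\le C|x-y|$. Kingman's theorem gives~\eqref{eq:alpha} along the multiples of each integer vector, and the last bound makes the convergence uniform in the direction. The limit is symmetric by lattice symmetry, and it is a norm by~\eqref{eq:annealed}.

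Fix $A$ such that $\{\alpha\le2\}$ lies in the Euclidean ball of radius $A$. Put
\[
R=A\log n,\qquad w=(\log n)^{1-b}.
\]
Note that $\rho\ll w\ll R$.

\begin{lemma}\label{lem:typ1}
The following hold with $\bbP$-probability at least $1-\exp(-(\log n)^{1-2b})$, for $n$ large.
\begin{itemize}
\item[(T1)] If $x,y\in B(0,2R)$ and $x\leftrightarrow y$, then $\dist(x,y)\le C_0|x-y|+w$. Every open cluster of diameter at least $w$ that meets $B(0,2R)$ is infinite.
\item[(T2)] $\lambda(B(0,(\log n)^\kappa)\setminus\cO)\le1-c\rho^{2b-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(T1) follows from~\eqref{eq:perco} and a union bound. For (T2), partition $\Z^d$ into cubes of side $l=\lceil\rho^{1-b}\rceil$, so that $l^d\ge c(\log n)^{1-b}$. Except with probability $(\log n)^Ce^{-cl^d}$, the obstacles have density at least $(1-p)/2$ in every cube that meets $B(0,(\log n)^\kappa)$. Let $f$ be supported on the open sites of that ball. On each such cube, $f$ vanishes on a fixed fraction of the sites. So the sum of $f^2$ over the cube is at most $C$ times the sum of the squared deviations of $f$ from its mean. By the Poincar\'e inequality, this is at most $Cl^2$ times the sum of $(f(x)-f(y))^2$ over the edges of the cube. Summing over the cubes gives $\langle f,f\rangle\le Cl^2\langle f,(1-P)f\rangle$.
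\end{proof}

\begin{lemma}\label{lem:typ2}
For $\delta$ and $\mathcal A$ as in Proposition~\ref{pr:good}, the following hold with $\bbP$-probability tending to one.
\begin{itemize}
\item[(T3)] If $x,y\in B(0,R)$ and $x\leftrightarrow y$, then
\[
n^{-\delta}e^{-\alpha(y-x)}\le\bP_x\big(H_y<\sigma\wedge\sigma_{B(0,R^{3/2})}\big)\le\bP_x(H_y<\sigma)\le n^\delta e^{-\alpha(y-x)}.
\]
\item[(T4)] $\big|(\log n)^{-d}|\cC\cap(\log n)\mathcal A|-\theta\vol\mathcal A\big|\le\delta$.
\item[(T5)] $\lambda(B(0,R)\setminus\cO)\le1-(1-\delta)c_*(\log\log n)^{-2/d}$.
\item[(T6)] Some set $V\subset\cC\cap\{y\colon|y|\ge2w,\ \alpha(y)\le\delta\log n\}$ satisfies
\[
\lambda(V)\ge1-(1+\delta)c_*(\log\log n)^{-2/d}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(T3) Take an $\varepsilon R$-net of $B(0,R)$, with a number of points that does not depend on $n$. By~\eqref{eq:alpha} and~\eqref{eq:perco}, with probability tending to one, all points $v,v'$ of the net satisfy $|v^*-v|\le\varepsilon R$ and $|a(v^*,v'^*)-\alpha(v'-v)|\le\varepsilon R$. By (T1), each site of $\cC\cap B(0,R)$ is at chemical distance at most $C\varepsilon R$ from some $v^*$. The triangle inequality gives $|a(x,y)-\alpha(y-x)|\le C\varepsilon R$ for $x,y\in\cC\cap B(0,R)$. If $x$ and $y$ are in the same finite cluster, both terms are $O(w)$ by (T1). By~\eqref{eq:annealed}, the paths that leave $B(0,R^{3/2})$ contribute at most $\exp(-cR^{3/2})$, which is negligible. It remains to take $\varepsilon$ small.

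(T4) is the ergodic theorem.

(T5) We follow~\cite{Fu09}. By Donsker and Varadhan~\cite{DV79}, as $k\to\infty$,
\[
-\log\bbE\,\bP_0(\sigma>k)\sim\inf_{t>0}\big\{\omega_d\log(1/p)\,t^d+k\mu t^{-2}\big\}.
\]
Let $\varepsilon=(1-\delta)c_*(\log\log n)^{-2/d}$. By~\eqref{eq:basic} and Markov's inequality, (T5) fails with probability at most $|B(0,R)|(1-\varepsilon)^{-k}\,\bbE\,\bP_0(\sigma>k)$. Choose $k$ so that, up to rounding, the infimum is attained at $t=(\mu/\varepsilon)^{1/2}$. The bound becomes
\[
|B(0,R)|\exp\big(-(1+o(1))\,\omega_d\log(1/p)(\mu/\varepsilon)^{d/2}\big)=(\log n)^{d-d(1-\delta)^{-d/2}+o(1)},
\]
which tends to zero.

(T6) Let $t=(1+\delta/2)^{-1/2}\big(d\log\log n/(\omega_d\log(1/p))\big)^{1/d}$. The discrete Dirichlet eigenvalue of a large ball satisfies $1-\lambda(B(0,t))\sim\mu t^{-2}$. Hence a ball of radius $t$ has the required eigenvalue. Let $w'=(\log\log n)^2$. The region in (T6) contains $(\log n)^{d-o(1)}$ disjoint balls $B(y,w'+1)$. For each of them, consider the event that $B(y,t)$ is open and that an open path joins $y$ to the complement of $B(y,w')$. These events are independent. By the Harris inequality, each has probability at least $\theta p^{|B(0,t)|}=(\log n)^{-d'+o(1)}$, for some $d'<d$. So one of them occurs with probability tending to one. By~\eqref{eq:perco}, its centre $y$ then belongs to $\cC$, again with probability tending to one. We take $V=B(y,t)$.
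\end{proof}

\section{The obstacles seen from the ball}\label{app:contig}

Given an event $E$, a site $z$ and a radius $r$, we say that $E$ holds \emph{around} $B(z,r)$ if the environment can be modified inside $B(z,r)$ in such a way that, after translation by $-z$, it belongs to $E$. This property depends only on the sites outside $B(z,r)$. For fixed $z$ and $r$, it fails with probability at most $\bbP(E^c)$.

\subsection{A rough bound on the selection}

\begin{lemma}\label{lem:rough}
If $\bbP(E_n^c)\le\exp(-(\log n)^{1-2b})$, then $E_n$ holds around $\ball$ with $\hP$-probability tending to one.
\end{lemma}

\begin{proof}
A given ball of radius $\rho-\rho^{1-\nu}$ is open with probability at most $n^{-d}\exp(C\rho^{d-\nu})$. This event is independent of the exterior of the ball. Since $\rho^{d-\nu}\le C(\log n)^{1-4b}$, a union bound over the centres in $B(0,n)$ and Theorem~\ref{thm:known}(1) give the result.
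\end{proof}

We apply this to Lemma~\ref{lem:typ1}, and we call $\omega'$ the modified environment. Since $\ball$ is open, every site that is open in $\omega'$ is open in the true environment. The converse holds outside $\ball$. Thus (T2) implies (G1). Condition (G0) comes from Theorem~\ref{thm:known}. In particular, Lemma~\ref{lem:decay}(1) is now available.

\subsection{Contiguity}
Lemma~\ref{lem:rough} only excludes very unlikely events. We now exclude every event whose probability tends to zero. Let
\[
\mathbb L=\lfloor\rho/(2\sqrt d)\rfloor\Z^d,\qquad r=3\rho/2,
\]
and let $z_n$ be a point of $\mathbb L$ closest to $x_n$. Then $|z_n-x_n|\le\rho/4$, and
\[
\ball\subset B(x_n,5\rho/4)\subset B(z_n,r)\subset B(x_n,2\rho).
\]

\begin{proposition}\label{pr:contig}
If $\bbP(E_n)\to1$, then $E_n$ holds around $B(z_n,r)$ with $\hP$-probability tending to one.
\end{proposition}

The proof compares two bounds on the survival probability, in which the distance to the origin carries different constants. Changing this constant changes the mean number of competitive sites only by a bounded factor. So $z_n$ is chosen among a bounded mean number of candidates.

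\begin{proof}
For $l\in\{r,r+1\}$, let $W_l(z)$ be the component of $z$ in $B(z,l)\setminus\cO$. Define
\[
Y_l(z)=\begin{cases}n\log\lambda(W_l(z))&\text{if $B(z,\rho/4)$ is open,}\\-\infty&\text{otherwise,}\end{cases}
\]
and $Y_l=Y_l(0)$. The variable $Y_l(z)$ depends only on the sites of $B(z,l)$, and it increases when sites are opened. Also $Y_r\le Y_{r+1}\le0$. Put
\[
Z_n=\bP_0(\sigma>n),\qquad e_n=n\exp(-\rho^{b/2}).
\]

\emph{Step 1: two bounds on $Z_n$.} We claim that there are $c_2>0$ and $C_2\ge1$ such that, with $\hP$-probability tending to one,
\begin{align}
\log Z_n&\le Y_r(z_n)-c_2|z_n|+e_n/2,\label{eq:up}\\
\log Z_n&\ge Y_{r+1}(z)-C_2|z|-e_n/2\qquad\text{for all }z\in\cC.\label{eq:down}
\end{align}
By~\eqref{eq:perco}, we may assume that $\dist(0,y)\le C_0|y|+\log n$ for all $y\in\cC$. Let the walk follow a shortest path to a maximum point of the principal eigenfunction of $W_{r+1}(z)$, and then stay in $W_{r+1}(z)$. With~\eqref{eq:basic}, this gives~\eqref{eq:down}.

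For~\eqref{eq:up}, we may assume by~\eqref{eq:annealed} that $\bP_0(\sigma_{B(0,j)}<\sigma)\le p^{j/2}$ for all integers $j\ge\log n$. By (G0) and~\eqref{eq:basic},
\[
Z_n\le2\,\bP_0(H_D<\sigma)\,|D|^{1/2}\lambda^{n-s_n}\le p^{|x_n|/2}\,e^{C(\log n)^\kappa}\lambda^{n-s_n}.
\]
By~\eqref{eq:lowlam} and the definition of $s_n$, we have $\lambda^{-s_n}\le\exp(C\rho^{-2}(|x_n|+(\log n)^\kappa))$. Therefore
\begin{equation}\label{eq:up0}
\log Z_n\le n\log\lambda-c_2|z_n|+C(\log n)^\kappa .
\end{equation}
Let $f$ be the principal eigenfunction of $D$ with maximum one, and let $h=f\mathbf 1_{B(z_n,r)}$. By Lemma~\ref{lem:decay}(1), $\|h\|_2\ge1$ and $\|f-h\|_2\le e^{-c\rho^b}$. Since $\langle h,Ph\rangle\ge\lambda\|h\|_2^2-\|h\|_2\|f-h\|_2$, we obtain
\[
\lambda(D\cap B(z_n,r))\ge\lambda-e^{-c\rho^b}.
\]
By (G1) and~\eqref{eq:lowlam}, this eigenvalue can only come from the component that contains $\ball$, which is $W_r(z_n)$. Also $B(z_n,\rho/4)\subset\ball$ is open. So $Y_r(z_n)\ge n\log\lambda-Cne^{-c\rho^b}$, and~\eqref{eq:up0} gives~\eqref{eq:up}.

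\emph{Step 2: removing one obstacle.} We claim that, with $g_n=cn\rho^{-2d-4}$,
\begin{equation}\label{eq:regular}
\bbP(Y_r\ge t)\le C\rho^d\,\bbP(Y_{r+1}\ge t+g_n)\qquad\text{for all }t\in\R.
\end{equation}
Suppose that $Y_r\ge t$. Let $W=W_r(0)$, and let $f\ge0$ be its principal eigenfunction, now with $\|f\|_2=1$. Since $W\subset B(0,r)$,
\[
\sum_{y\in\partial W}Pf(y)=(1-\lambda(W))\sum_xf(x)\ge c\rho^{-2}.
\]
So some $y\in\partial W\subset B(0,r+1)$ has $\beta:=Pf(y)\ge c\rho^{-d-2}$. The test function $f+\beta\mathbf 1_{\{y\}}$ shows that
\[
\lambda(W\cup\{y\})\ge\frac{\lambda(W)+2\beta^2}{1+\beta^2}\ge\lambda(W)+\frac{\beta^2}2 .
\]
After $y$ is declared open, we thus have $Y_{r+1}\ge t+g_n$. For a fixed $y$, the probability that this happens is at most $p^{-1}\bbP(Y_{r+1}\ge t+g_n)$. Summing over $y$ proves~\eqref{eq:regular}.

\emph{Step 3: a good competitor exists.} Fix $m\ge1$. The function $s\mapsto\bbE[(Y_{r+1}-s)_+^d]$ is continuous and vanishes at $s=0$. The ball $B(0,\rho/4)$ is open with probability at least $n^{-d/2}$, and then $Y_{r+1}\ge-n/2$. So the function is at least $n^{-d/2}(n/2)^d$ at $s=-n$. For $n$ large we can therefore choose $s\in(-n,0)$ with
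\begin{equation}\label{eq:level}
\bbE\big[(Y_{r+1}-s)_+^d\big]=m\rho^d .
\end{equation}
For $z\in\mathbb L$, let $p_z=\bbP(Y_{r+1}(z)\ge s+C_2|z|)$. This is zero when $|z|>n$, and it is always at most $p^{|B(0,\rho/4)|}\le n^{-c}$. For $t\ge0$, the number of points of $\mathbb L$ in $B(0,t)$ lies between $c(t/\rho)^d$ and $C(1+t/\rho)^d$. Hence $\sum_zp_z\ge cm$.

Let $X$ be the number of $z\in\mathbb L$ such that $Y_{r+1}(z)\ge s+C_2|z|$ and an open path joins $z$ to the complement of $B(z,(\log n)^2)$. By the Harris inequality, $\bbE X\ge\theta\sum_zp_z$. Consider the covariance of the events attached to $z$ and $z'$.
\begin{itemize}
\item It is at most $p_z$ if $|z-z'|\le2r+2$. This concerns a bounded number of $z'$ for each $z$.
\item It is at most $p_zp_{z'}\le p_zn^{-c}$ if $2r+2<|z-z'|\le3(\log n)^2$.
\item It vanishes otherwise.
\end{itemize}
So the variance of $X$ is at most $C\sum_zp_z$, and $\bbP(X=0)\le C/m$. By~\eqref{eq:perco}, all the sites counted by $X$ belong to $\cC$ with probability tending to one. Comparing~\eqref{eq:up} and~\eqref{eq:down}, we obtain
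\begin{equation}\label{eq:cand}
\hP\big(Y_r(z_n)\ge s-e_n+c_2|z_n|\big)\ge1-C/m-o(1).
\end{equation}

\emph{Step 4: there are few candidates.} By~\eqref{eq:regular}, \eqref{eq:level} and Markov's inequality, and because $e_n\le g_n/2$,
\[
\bbP(Y_r\ge s-e_n)\le C\rho^d\,\bbP(Y_{r+1}-s\ge g_n/2)\le Cm\rho^{2d}g_n^{-d}.
\]
We count lattice points as in Step~3, and we use $\rho\le e_n$ and $Y_r\le Y_{r+1}$:
\begin{align*}
\sum_{z\in\mathbb L}\bbP\big(Y_r(z)\ge s-e_n+c_2|z|\big)
&\le C\rho^{-d}\Big(\bbE\big[(Y_r-s)_+^d\big]+e_n^d\,\bbP(Y_r\ge s-e_n)\Big)\\
&\le Cm\big(1+(\rho e_n/g_n)^d\big)\le Cm .
\end{align*}
For a fixed $z$, the variable $Y_r(z)$ is independent of the event that $E_n$ holds around $B(z,r)$. By~\eqref{eq:cand} and a union bound over $z\in\mathbb L$, the $\hP$-probability that $E_n$ fails to hold around $B(z_n,r)$ is at most
\[
C/m+Cm\,\bbP(E_n^c)+o(1).
\]
We let $n\to\infty$, and then $m\to\infty$.
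\end{proof}

\section{Proof of Proposition~\ref{pr:good}}\label{app:end}

Conditions (G0) and (G1) were obtained after Lemma~\ref{lem:rough}, together with an environment $\omega'$ that satisfies (T1) when centred at $o$. Put $B=B(z_n,r)$. By Proposition~\ref{pr:contig}, there is also an environment $\omega''$ that coincides with the true one outside $B$ and that, when centred at $z_n$, satisfies (T1) and (T3)--(T6) with $\delta/2$ in place of $\delta$. Unless another environment is named, we refer to the true one.

\smallskip
\emph{Proof of \textup{(G2)}, upper bound.} For $y\in B$ the bound is trivial. Let $y\in K(1)\setminus B$. Before it reaches $\ball$, the walk reaches $\partial B$ along a path that avoids $B$. Such a path is open in $\omega''$ as soon as it is open. By (T3),
\[
\bP_y(H_\ball<\sigma)\le|\partial B|\,n^{\delta/2}e^{-\alpha(y-o)+C\rho}.
\]
If $y\notin K(1)$, the walk enters $K(1)$ at a site $y'$ with $\alpha(y'-o)\ge\log n-C$, and we apply this bound from $y'$.

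\smallskip
\emph{Proof of \textup{(G2)}, lower bound.} First let $y\in\cC\cap(B\cup\partial B)$. Either $y\in\ball$, or an open path that avoids $\ball$ joins $y$ to a site of $\partial\ball$. Such a path is open in $\omega'$. By (T1), $y$ is then joined to that site by a path of length at most $C\rho+w$ that is open in $\omega'$, hence open. In both cases $\dist(y,o)=o(\log n)$, so that $y\in D$ and
\begin{equation}\label{eq:inner}
\bP_y(H_o<\sigma_D)\ge n^{-o(1)}.
\end{equation}
Now let $y$ be any other site of $\cC\cap K(1)$. An open path that avoids $B$ joins it to some $x\in\partial B$. So $y\leftrightarrow x$ in $\omega''$. By (T3), in the environment $\omega''$,
\[
\bP_y\big(H_{\partial B}<\sigma\wedge\sigma_{B(z_n,R^{3/2})}\big)\ge n^{-\delta/2}e^{-\alpha(y-o)-C\rho}.
\]
The left-hand side involves no site of $B$, so the bound also holds in the true environment. At time $H_{\partial B}$ the walk is in $\cC\cap\partial B$, and we conclude with~\eqref{eq:inner}. Since $\kappa\ge2$, all the paths used lie in $D$.

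\smallskip
\emph{Proof of \textup{(G3)--(G5)}.} Let $2w\le|y-z_n|\le R$. The three environments coincide on $B(y,w+1)$. Consider the property that an open path joins $y$ to the complement of $B(y,w)$. By (T1), it holds if and only if $y$ is in the infinite cluster of $\omega''$, and if and only if $y$ is in the infinite cluster of $\omega'$. The latter implies $y\in\cC$, which in turn implies the property. So $\cC$ coincides with the infinite cluster of $\omega''$ on this annulus.

As $w$ and $|z_n-o|$ are $o(\log n)$, (G3) follows from (T4), and (G5) follows from (T6). Finally, the set in (G4) lies in $B(z_n,R)\setminus B$, so it is open in $\omega''$. Thus (G4) follows from (T5) and the monotonicity of $\lambda(\cdot)$.\qed

\end{document}
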